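\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\R}{\re^d}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Pointwise Multipliers between Besov Spaces\\ of Dominating Mixed Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the pointwise multipliers between any two Besov spaces $S^r_{p,q}B(\R)$ with $0<p,q\le\infty$ and $r>\max(0,1/p-1)$, and by duality between spaces of negative smoothness with $p,q\ge1$. The criterion consists of $2^d$ inequalities for non-negative sequences indexed by dyadic rectangles. For the multipliers of a single space we make it explicit if $r>1/p$, which settles the case $q<p$ left open by Nguyen and Sickel, and if $r<1/p$ and $\min(p,q)\le1$. We also show that a capacitary condition of Maz'ya type is insufficient whenever $r<1/p$ and $q\ne p$.
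\end{abstract}

\section{Introduction}

The Besov spaces of dominating mixed smoothness $S^r_{p,q}B(\R)$ are a basic model in multivariate approximation and numerical integration, see \cite{DTU}. Cut-off functions, weights, Jacobians and variable coefficients act on these spaces by multiplication. One would therefore like to know the space $M(S^r_{p,q}B)$ of all $f$ for which $g\mapsto f\cdot g$ is bounded. Its description was posed as a problem in \cite[Remark 5.3]{NUU}.

The first answer is due to Nguyen and Sickel \cite{NS1}. For $1\le p=q\le\infty$ and $r>1/p$ they proved that $S^r_{p,q}B$ is a multiplication algebra, and that its multipliers are the functions which belong to it locally uniformly. They obtained the same for Sobolev spaces. In \cite{NS2} they extended the algebra property to all $q\ge1$ and the description of the multipliers to $p\le q$. Recently Nguyen \cite{Ng} established the algebra property in the Triebel--Lizorkin scale. The descriptions in \cite{NS1,NS2} combine the algebra property with a localization principle, so they are confined to spaces of continuous functions. To our knowledge $M(S^r_{p,q}B)$ has not been characterized for $q<p<\infty$, nor for spaces which contain unbounded functions.

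The difficulty specific to mixed smoothness is visible in the Leibniz rule. In a product $f\cdot g$ the factor $f$ may carry the high frequencies in a set $e$ of directions, while $g$ carries them in the others. These cross terms are responsible for the failure of Moser-type inequalities discovered in \cite{NS1}. Our main result, Theorem \ref{main}, says that the $2^d$ terms can be separated: multiplication by $f$ is bounded if and only if each term is bounded on its own, with absolute values inside. The term belonging to $e$ leads to an inequality
\begin{equation}\label{intro}
\Big\|\Big(2^{r|k|}\,\Big\|\,f^e_k\cdot\sum_R t_R\,|R|^{r-1/p}\chi_R\Big\|_p\Big)_{k\in\N_0^d}\,\Big|\,\ell_q\Big\|\le C\,\|t\|\,,\qquad t_R\ge0\,.
\end{equation}
Here $f^e_k$ is a smooth frequency piece of $f$, the sum runs over certain dyadic rectangles depending on $e$ and $k$, and $\|t\|$ is an $\ell_q(\ell_p)$ norm. The theorem holds for multipliers between two different spaces as well, without any relation between their parameters. For a single space we derive the following.
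\begin{itemize}
\item For $r>1/p$ there is an explicit formula for the multiplier norm, for all $p$ and $q$ (Theorem \ref{large}). This includes the open case $q<p$.
\item For $r<1/p$ and $\min(p,q)\le1$ the multipliers are described by the means of $|f^e_k|^p$ over dyadic rectangles (Theorem \ref{small}).
\item For all $p<\infty$ and $q$, a test on single rectangles determines the multipliers up to an arbitrarily small loss of smoothness (Corollary \ref{index}). This gives the sharp range of $r\ne0$ for characteristic functions of convex sets (Corollary \ref{convex}).
\item For $r<1/p$ and $q\ne p$ the natural capacitary condition is not sufficient. For $p<q<\infty$ the multiplier problem contains the problem of bounding an arbitrary non-negative matrix on $\ell_{q/p}$ (Theorem \ref{limits}).
\end{itemize}
Two limitations should be stated. If $r\le1/p$ and $p,q>1$, or if $r=1/p$ and $p<\min(1,q)$, our exact criterion remains the family of inequalities \eqref{intro}, and we do not reduce it to a simpler test. Smoothness zero is not treated.

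Section \ref{spaces} introduces the spaces and the tools. The results are stated and discussed in Section \ref{results} and proved in Section \ref{proofs}.

\subsection*{Notation}

We write $[d]=\{1,\dots,d\}$ and $e^c=[d]\setminus e$. For $k\in\zz^d$ let $|k|=\sum_i|k_i|$, and for $n\in\zz$ let $\bar n=(n,\dots,n)$. Inequalities between vectors are meant coordinatewise, and $j\vee k$ is the coordinatewise maximum. We put $\sigma_p=\max(0,1/p-1)$ and $\|f\|_p=\|f|L_p(\R)\|$. The conjugate exponent of $p\ge1$ is $p'$, and sums are replaced by suprema when an exponent is infinite. The spectrum of $f\in\cs'(\R)$ is the support of its Fourier transform $\cf f$, and
\[
\Gamma_k=\prod_{i=1}^d[-2^{k_i},2^{k_i}]\,.
\]
For $j\in\N_0^d$ let $\cd_j$ be the family of half-open dyadic rectangles with side lengths $2^{-j_1},\dots,2^{-j_d}$. The characteristic function of $R$ is $\chi_R$ and its volume is $|R|$. Unless stated otherwise, constants in $\lesssim$ and $\asymp$ depend only on $d$, on the parameters of the spaces and on the fixed auxiliary functions.

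\section{Besov spaces of dominating mixed smoothness}\label{spaces}

\subsection{The spaces and their multipliers}

Fix an even $\varphi_0\in C_0^\infty(\re)$ with $\varphi_0=1$ on $[-1,1]$ and support in $[-3/2,3/2]$. For $n\in\N_0$ let $S_n$ be the operator with symbol $\varphi_0(2^{-n}\xi)$, and put $S_n=0$ for $n<0$. Let
\[
P_n=S_n-S_{n-1}\,,\qquad \widetilde P_n=P_{n-1}+P_n+P_{n+1}\,.
\]
For $n\ge1$ the symbol of $P_n$ is supported in $2^{n-1}\le|\xi|\le3\cdot2^{n-1}$. On the interval
\begin{equation}\label{kappa}
|\xi-\kappa_n|\le2^{n-3}\,,\qquad \kappa_n=7\cdot2^{n-3}\,,
\end{equation}
it equals $1$, and the symbols of all other $P_m$ vanish there.

For $e\subset[d]$ and $k\in\zz^d$ we write $S^e_k$ for the operator which applies $S_{k_i}$ in the variable $x_i$ for each $i\in e$. The operators $P^e_k$ and $\widetilde P^e_k$ are defined likewise. The superscript is omitted if $e=[d]$.

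\begin{definition}
Let $0<p,q\le\infty$ and $r\in\re$. The space $S^r_{p,q}B=S^r_{p,q}B(\R)$ consists of all $f\in\cs'(\R)$ with
\[
\|f|S^r_{p,q}B\|=\big\|\big(2^{r|k|}\|P_kf\|_p\big)_{k\in\N_0^d}\,\big|\,\ell_q\big\|<\infty\,.
\]
For two such spaces $X$ and $Y$, we denote by $M(X,Y)$ the set of all $f\in\cs'(\R)$ with
\[
\|f|M(X,Y)\|=\sup\big\{\|f\cdot g|Y\|:\ g\in\cs(\R),\ \|g|X\|\le1\big\}<\infty\,.
\]
We write $M(X)=M(X,X)$.
\end{definition}

For the theory of these spaces see \cite{ST}. We use two elementary facts. By Fatou's lemma,
\begin{equation}\label{fatou}
\|g|S^r_{p,q}B\|\le\liminf_n\|g_n|S^r_{p,q}B\|\qquad\text{if }g_n\to g\text{ in }\cs'(\R)\,.
\end{equation}
If $r>\sigma_p$ and $g\in S^r_{p,q}B$, then $g=\sum_kP_kg$ converges absolutely in $L_{\max(1,p)}$, by Nikol'skij's inequality.

\subsection{Tools from Fourier analysis}

The following inequalities are classical, see \cite[Sections 1.3--1.5]{Tr} and \cite[Chapter 1]{ST}.

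\begin{lemma}\label{band}
Let $0<p\le\infty$, $A\ge1$ and $k\in\N_0^d$, and let $h\in\cs'(\R)$ have spectrum in $A\Gamma_k$. The constants below may depend on $A$ and $N$, but not on $h$ or $k$.
\begin{enumerate}
\item[\rm(i)] If $p<\infty$, $N>0$ and $e\subset[d]$, then
\[
|h(x)|^p\lesssim\int_{\re^e}|h(x+y)|^p\prod_{i\in e}\frac{2^{k_i}\,dy_i}{(1+2^{k_i}|y_i|)^N}\,.
\]
For all $p$ we have $\big\|\sum_{R\in\cd_k}\chi_R\sup_R|h|\big\|_p\lesssim\|h\|_p$.
\item[\rm(ii)] If $S_n$ acts in the variable $x_i$, then $\|S_nh\|_p\lesssim2^{\sigma_p\max(k_i-n,0)}\|h\|_p$.
\item[\rm(iii)] If $y$ is parallel to the $i$-th axis, then $\|h(\cdot+y)-h\|_p\lesssim2^{k_i}|y_i|\,\|h\|_p$.
\end{enumerate}
\end{lemma}

Convolution with $(2^{-\varepsilon|k|})_{k\in\zz^d}$, $\varepsilon>0$, is bounded on $\ell_q$ for every $q>0$. We refer to this as Young's inequality.

\begin{lemma}\label{ball}
Let $r>\sigma_p$ and $A\ge1$. If finitely many functions $h_k\in L_p\cap\cs'$ have spectra in $A\Gamma_k$, then
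\[
\Big\|\sum_kh_k\,\Big|S^r_{p,q}B\Big\|\lesssim\big\|\big(2^{r|k|}\|h_k\|_p\big)_k\big|\ell_q\big\|\,.
\]
\end{lemma}

\begin{proof}
We have $P_nh_k=0$ unless $n\le k+\bar c$, where $c$ depends on $A$. For these $n$, Lemma \ref{band}(ii) gives
\[
2^{r|n|}\|P_nh_k\|_p\lesssim2^{-(r-\sigma_p)|k-n|}\,2^{r|k|}\|h_k\|_p\,.
\]
Now use the $\min(1,p)$-triangle inequality and Young's inequality.
\end{proof}

Next we replace a smoothing operator acting on one factor of a product by translations. Expanding a symbol in a Fourier series for such purposes goes back to Coifman and Meyer \cite{CM}.

\begin{lemma}\label{series}
Let $e\subset[d]$, $k\in\N_0^d$ and $T\in\{S^e_k,P^e_k\}$. For $\nu\in\zz^e$ let $y_{k,\nu}\in\R$ have the coordinates $2\pi\,2^{-k_i-8}\nu_i$ for $i\in e$ and $0$ for $i\notin e$. Let $g\in\cs(\R)$, and let $\Psi$ be a Fourier multiplier operator whose symbol is bounded together with all its derivatives. Suppose that this symbol and $\cf g$ vanish whenever $|\xi_i|>50\cdot2^{k_i}$ for some $i\in e$. Then, for $f\in\cs'(\R)$,
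\[
\Psi(Tf\cdot g)=\sum_{\nu\in\zz^e}\gamma_\nu\,\Psi\big(f(\cdot+y_{k,\nu})\cdot g\big)\qquad\text{in }\cs'(\R)\,.
\]
Here $|\gamma_\nu|\le C_N(1+|\nu|)^{-N}$ for every $N$, with $C_N$ independent of $k$.
\end{lemma}

\begin{proof}
Periodize the symbol of $T$ with period $2^{k_i+8}$ in each $\xi_i$, $i\in e$. Let $T'$ be the resulting operator and $\gamma_\nu$ the Fourier coefficients of its symbol. Then $T'f=\sum_\nu\gamma_\nu f(\cdot+y_{k,\nu})$. Up to dilation only finitely many symbols occur, so the decay of $\gamma_\nu$ is uniform in $k$. Every point of the spectrum of $(T'-T)f$ satisfies $|\xi_i|\ge254\cdot2^{k_i}$ for some $i\in e$. Hence $\Psi((T'-T)f\cdot g)=0$.
\end{proof}

In our applications all terms of this series have their spectra in one compact set, so the series also converges pointwise.

The last lemma is a discrete form of Maurey's factorization theorem \cite{Ma}. We include its short proof.

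\begin{lemma}\label{maurey}
Let $0<p<\infty$, let $(a_{k,R})$ be a non-negative matrix with countable index sets, and put
\[
\mathcal A=\sup\Big\{\Big\|\Big(\big(\textstyle\sum_Rt_R^p\,a_{k,R}^p\big)^{1/p}\Big)_k\Big|\ell_q\Big\|:\ t_R\ge0,\ \sum_Rt_R^p\le1\Big\}\,.
\]
If $q\ge p$, then $\mathcal A=\sup_R\|(a_{k,R})_k|\ell_q\|$. If $q\le p$, then
\[
\mathcal A=\inf_\lambda\,\sup_R\,\|(a_{k,R}/\lambda_k)_k|\ell_p\|\,,
\]
where $\lambda$ runs through the positive sequences with
\begin{equation}\label{lambda}
\|\lambda|\ell_\rho\|\le1\,,\qquad \frac1\rho=\frac1q-\frac1p\,.
\end{equation}
\end{lemma}

\begin{proof}
The case $q\ge p$ follows from the triangle inequality in $\ell_{q/p}$. Let $q<p$. H\"older's inequality shows that $\mathcal A$ is at most the infimum.

For the converse assume $\mathcal A<\infty$. We may discard those $k$ for which $a_{k,R}=0$ for all $R$. Let $F$ be a finite set of indices $k$. The closure $\mathcal C$ of the set of vectors $(\sum_Rt_R^pa_{k,R}^p)_{k\in F}$, $\sum t_R^p\le1$, is convex and compact. Let $b^*$ maximize $\sum_kb_k^{q/p}$ on $\mathcal C$, with maximum $A^q\le\mathcal A^q$. All coordinates of $b^*$ are positive, because $b^{q/p}$ has infinite slope at $0$. Differentiating along segments in $\mathcal C$ gives
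\[
\sum_{k\in F}(b_k^*)^{q/p-1}a_{k,R}^p\le A^q\qquad\text{for every }R\,.
\]
Thus $\lambda_k=((b^*_k)^{q/p}A^{-q})^{1/\rho}$ satisfies $\sum_F\lambda_k^\rho=1$ and $\sum_F(a_{k,R}/\lambda_k)^p\le\mathcal A^p$. In particular $\sup_Ra_{k,R}/\mathcal A\le\lambda_k\le1$. Let $F$ increase to the whole index set and pass to a pointwise convergent subsequence.
\end{proof}

\section{Main results}\label{results}

\subsection{The general criterion}\label{res1}

In this subsection $X=S^{r_0}_{p_0,q_0}B$ and $Y=S^r_{p,q}B$. For $e\subset[d]$ and $j,k\in\N_0^d$ we write
\[
j\le_ek\qquad\text{if}\quad j_i\le k_i\ \text{ for }i\in e\quad\text{and}\quad j_i=k_i\ \text{ for }i\notin e\,.
\]
For $f\in\cs'(\R)$ let
\[
f^e_k=P^e_kS^{e^c}_kf\,.
\]
For a non-negative sequence $t=(t_R)$ indexed by $\bigcup_j\cd_j$ put
\[
\|t\|=\Big\|\Big(\big(\sum_{R\in\cd_j}t_R^{p_0}\big)^{1/p_0}\Big)_j\Big|\ell_{q_0}\Big\|\,,\qquad
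I^e_kt=\sum_{j\le_ek}\,\sum_{R\in\cd_j}t_R\,|R|^{r_0-1/p_0}\chi_R\,.
\]
Finally, define
\begin{equation}\label{He}
H_e(f)=\sup_{\|t\|\le1}\big\|\big(2^{r|k|}\|f^e_k\cdot I^e_kt\|_p\big)_{k\in\N_0^d}\big|\ell_q\big\|\,.
\end{equation}
By monotone convergence it suffices to take finitely supported $t$. Observe that $H_e(f)$ depends only on the integrals of $|f^e_k|^p$ over the rectangles in $\cd_k$, or on the suprema of $|f^e_k|$ if $p=\infty$.

\begin{theorem}\label{main}
Let $0<p_0,q_0,p,q\le\infty$.
\begin{enumerate}
\item[\rm(i)] Let $r_0>\sigma_{p_0}$ and $r>\sigma_p$. A distribution $f\in\cs'(\R)$ belongs to $M(X,Y)$ if and only if $H_e(f)<\infty$ for all $e\subset[d]$, and
\[
\|f|M(X,Y)\|\asymp\sum_{e\subset[d]}H_e(f)\,.
\]
\item[\rm(ii)] If $X=Y$ and $r>\sigma_p$, then every $f\in M(X)$ is bounded, and $\|f\cdot g|X\|\lesssim\|f|M(X)\|\,\|g|X\|$ for all $g\in X$.
\item[\rm(iii)] If $p_0,q_0,p,q\ge1$, then $M(X,Y)=M(S^{-r}_{p',q'}B,S^{-r_0}_{p_0',q_0'}B)$ with equivalent norms. Hence {\rm(i)} also describes $M(X,Y)$ when $r_0<0$ and $r<0$.
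\end{enumerate}
\end{theorem}

\begin{remark}
By (ii), our definition of $M(X)$ agrees with the one in \cite{NS1}. The sufficiency in (i) is a paraproduct argument in the tradition of \cite{Pe,Tr,RS}. The main work lies in the necessity. For isotropic spaces, reductions of the multiplier problem to embedding inequalities are due to Maz'ya and Shaposhnikova \cite{MS} for $B^s_{p,p}$ and to Sickel \cite{Si} for Triebel--Lizorkin spaces. A two-parameter result of this kind is the description of the multipliers of the Dirichlet space on the bidisc in \cite{AMPS}. If all four exponents equal $2$, then \eqref{He} is a Carleson embedding on a product of trees. Testing criteria for such embeddings are given in \cite{MPVZ} and, for any number of trees, in \cite{PP}. We do not use them.
\end{remark}

\subsection{Explicit descriptions}\label{res2}

From now on $X=Y=S^r_{p,q}B$. Let $Q_\mu=\mu+[0,1)^d$ for $\mu\in\zz^d$.

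\begin{theorem}\label{large}
Let $0<p<\infty$ and $0<q\le\infty$. Suppose that $r>1/p$, or that $r=1/p$ and $q\le\min(1,p)$.
\begin{enumerate}
\item[\rm(i)] If $p\le q$, then
\[
\|f|M(X)\|\asymp\sup_{\mu\in\zz^d}\big\|\big(2^{r|k|}\|P_kf|L_p(Q_\mu)\|\big)_k\big|\ell_q\big\|\,.
\]
\item[\rm(ii)] If $q<p$, then, with the infimum taken over the positive sequences satisfying \eqref{lambda},
\[
\|f|M(X)\|\asymp\inf_\lambda\,\sup_{\mu\in\zz^d}\Big(\sum_{k\in\N_0^d}\lambda_k^{-p}\,2^{r|k|p}\int_{Q_\mu}|P_kf(x)|^p\,dx\Big)^{1/p}.
\]
\end{enumerate}
If $p=\infty$ and $r>0$, then $M(X)=X$.
\end{theorem}

\begin{remark}
For $1\le p\le q$ this is another form of the results of \cite{NS1,NS2}. In (ii) one sequence $\lambda$ has to serve all cubes. Interchanging the infimum and the supremum would give the expression in (i). That the locally uniform space is too large for $q<p$ was observed in the isotropic case by Bourdaud \cite{Bo}. The isotropic multipliers were then described by Nguyen and Sickel \cite{NS3} through a supremum over $\ell_p$, whose counterpart here is \eqref{N}.
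\end{remark}

For lower smoothness all dyadic rectangles are needed. Let $p<\infty$ and $R\in\cd_j$. Put
\[
\omega^e_k(R)=2^{r(|k|-|j|)}\Big(\frac1{|R|}\int_R|f^e_k(x)|^p\,dx\Big)^{1/p}\qquad\text{if }j\le_ek\,,
\]
and $\omega^e_k(R)=0$ otherwise. If $q\le p$, let
\[
\Lambda_e(f)=\sup_{j\in\N_0^d}\,\inf_\lambda\,\sup_{R\in\cd_j}\Big(\sum_k\lambda_k^{-p}\,\omega^e_k(R)^p\Big)^{1/p},
\]
with $\lambda$ as in \eqref{lambda}. If $q>p$, let
\[
\Lambda_e(f)=\sup_{(R_j)}\big\|\big(\omega^e_k(R_j)^p\big)_{k,j}:\ \ell_{q/p}\to\ell_{q/p}\big\|^{1/p}\,.
\]
Here the supremum is taken over all choices of one rectangle $R_j\in\cd_j$ for each $j$.

\begin{theorem}\label{small}
Let $0<p<\infty$, $0<q\le\infty$ and $r>\sigma_p$. Suppose that $q\le\min(1,p)$, or that $p=1$, or that $p<1$ and $r<1/p$. Then
\[
\|f|M(X)\|\asymp\sum_{e\subset[d]}\Lambda_e(f)\,.
\]
\end{theorem}

\begin{remark}
For the Nikol'skij spaces, that is $q=\infty$, with $p\le1$, the condition reads
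\[
\sup_{e,k}\ \sum_{j\le_ek}\ \sup_{R\in\cd_j}\omega^e_k(R)^p<\infty\,.
\]
For isotropic spaces with $p\le1$, criteria of this type go back to Netrusov \cite{Ne}.
\end{remark}

Let $\mathcal N^r_p$ be the set of all $f\in\cs'(\R)$ with $\sup_{e,k,R}\omega^e_k(R)<\infty$, equipped with this supremum.

\begin{corollary}\label{index}
Let $0<p<\infty$, $0<q,q_1\le\infty$ and $\sigma_p<r_1<r$. Then
\[
M(S^r_{p,q}B)\hookrightarrow\mathcal N^r_p\hookrightarrow M(S^{r_1}_{p,q_1}B)\,.
\]
\end{corollary}

\begin{corollary}\label{convex}
Let $d\ge2$, $1<p<\infty$, $1\le q\le\infty$ and $r\ne0$. The characteristic function of every convex set belongs to $M(S^r_{p,q}B)$ if and only if
\begin{equation}\label{range}
\frac1d\Big(\frac1p-1\Big)<r<\frac1{dp}\,.
\end{equation}
In this range $\chi_E$ is a multiplier for every measurable set $E$ which meets each axis-parallel line in at most a fixed number of intervals.
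\end{corollary}

For isotropic Bessel potential spaces the corresponding range is $1/p-1<s<1/p$, see Strichartz \cite{Str}.

\subsection{Limits of simpler criteria}\label{res3}

The multipliers of the isotropic spaces $B^s_{p,p}$ are characterized by capacities \cite{MS}. For a measurable set $\Omega\subset\R$ let
\[
\operatorname{cap}(\Omega)=\inf\{\|g|X\|:\ |g|\ge1\text{ a.e.\ on }\Omega\}\,.
\]
The natural capacitary substitute for $H_{[d]}(f)<\infty$ is the condition
\begin{equation}\label{cap}
\big\|\big(2^{r|k|}\|P_kf|L_p(\Omega)\|\big)_k\big|\ell_q\big\|\le C\operatorname{cap}(\Omega)\qquad\text{for all }\Omega\,.
\end{equation}

\begin{theorem}\label{limits}
Let $0<p<\infty$, $0<q\le\infty$ and $\sigma_p<r<1/p$.
\begin{enumerate}
\item[\rm(i)] For every finite non-negative matrix $(b_{m\ell})$ there is an $f\in\cs(\R)$ with
\[
\|f|M(X)\|\asymp\big\|(b_{m\ell}^p):\ \ell_{q/p}\to\ell_{q/p}\big\|^{1/p}\,.
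\]
The constants do not depend on the matrix or on its size.
\item[\rm(ii)] Let $q\ne p$. There are $f_n\in\cs(\R)$ which satisfy $H_e(f_n)\le1$ for all $e\ne[d]$, and \eqref{cap} with a constant independent of $n$, while $\|f_n|M(X)\|\to\infty$.
\end{enumerate}
\end{theorem}

Thus, for $p<q<\infty$, any description of $M(X)$ must in particular decide when a non-negative matrix is bounded on $\ell_{q/p}$. This explains the appearance of matrix norms in Theorem \ref{small}.

\section{Proofs}\label{proofs}

Fix $\Theta\in\cs(\R)$ with $\Theta\ge0$, $\Theta\ge1$ on $[0,1]^d$, and spectrum in $[-\frac1{16},\frac1{16}]^d$. A suitable dilate and multiple of the square of a real band-limited function has these properties.

\subsection{Proof of the results in Subsection \ref{res1}}

\noindent{\bf Proof of Theorem \ref{main}.}
For families of functions indexed by $\N_0^d$ we abbreviate
\[
[g_j]_X=\big\|\big(2^{r_0|j|}\|g_j\|_{p_0}\big)_j\big|\ell_{q_0}\big\|\,,\qquad
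[h_k]_Y=\big\|\big(2^{r|k|}\|h_k\|_p\big)_k\big|\ell_q\big\|\,.
\]
With $u=\min(1,p,q)$, the functional $[\,\cdot\,]_Y^u$ is subadditive.

\medskip\noindent{\it Step 1. Sufficiency.}
Let $g\in X$, and put $t_R=|R|^{1/p_0-r_0}\sup_R|P_jg|$ for $R\in\cd_j$. By Lemma \ref{band}(i),
\begin{equation}\label{major}
\|t\|\lesssim\|g|X\|\,,\qquad \sum_{j\le_ek}|P_jg|\le I^e_kt\,.
\end{equation}
In one variable we have
\[
S_m\otimes S_m-S_{m-1}\otimes S_{m-1}=P_m\otimes S_{m-1}+S_m\otimes P_m\,.
\]
Summing this identity over $m\le n$ in each variable gives
\[
S_{\bar n}f\cdot S_{\bar n}g=\sum_{e\subset[d]}\ \sum_{k\le\bar n}f^e_k\cdot S^e_{k-\bar1}P^{e^c}_kg\,.
\]
The term with index $k$ has spectrum in $3\Gamma_k$, and its modulus is at most $|f^e_k|\,I^e_kt$. By Lemma \ref{ball},
\begin{equation}\label{suff}
\|S_{\bar n}f\cdot S_{\bar n}g|Y\|\lesssim\sum_eH_e(f)\,\|g|X\|\,.
\end{equation}
If $g\in\cs(\R)$, then $S_{\bar n}f\cdot S_{\bar n}g\to f\cdot g$ in $\cs'(\R)$. Now \eqref{fatou} yields $\|f|M(X,Y)\|\lesssim\sum_eH_e(f)$.

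\medskip\noindent{\it Step 2. A consequence of the multiplier property.}
Let $\|f|M(X,Y)\|\le1$. Take a partition $[d]=a\cup b\cup c$ and a vector $s\in\zz^d$ with $s_i\in\{0,1\}$ for $i\in c$. Let $g_j\in\cs(\R)$ have spectrum in $\Gamma_j$, with only finitely many $g_j\ne0$. Put
\[
h_k=\sum\big\{g_j:\ j_i=k_i-s_i\ \text{ for all }i\in b\cup c\big\}\,.
\]
We claim that, uniformly in $s$,
\begin{equation}\label{claim}
\big[P^{a\cup b}_k\big(S^c_kf\cdot h_k\big)\big]_Y\lesssim[g_j]_X\,.
\end{equation}

\noindent{\it Substep 2.1.} Let $c=\emptyset$. In this case we allow the spectrum of $g_j$ to lie in $64\Gamma_j$. We use the familiar device of extracting a diagonal by random signs. Choose independent signs $\varepsilon_\alpha$, $\alpha\in\N_0^b$, and put
\[
g^\varepsilon=\sum_j\varepsilon_{(j_i)_{i\in b}}\,g_j\,.
\]
By Lemma \ref{ball}, $\|f\cdot g^\varepsilon|Y\|\lesssim[g_j]_X$ for every choice of signs. Fix $k$ with $h_k\ne0$. Reversing the sign with index $(k_i-s_i)_{i\in b}$ changes $g^\varepsilon$ by $\pm2h_k$. Therefore
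\[
\|P_k(f\cdot h_k)\|_p^q\lesssim\mathbb E\,\|P_k(f\cdot g^\varepsilon)\|_p^q\,.
\]
Multiplying by $2^{r|k|q}$ and summing over $k$ gives \eqref{claim}. If $q=\infty$, replace the expectation by the maximum over all signs.

\smallskip\noindent{\it Substep 2.2.} Let $c$ be arbitrary. Define $k'$ by $k_i'=k_i+5$ for $i\in c$ and $k'_i=k_i$ otherwise, and put
\[
w_k(x)=\exp\Big(\mathrm i\sum_{i\in c}\kappa_{k_i+5}\,x_i\Big)\,.
\]
On the spectrum of $S^c_kf\cdot w_kh_k$ we have $|\xi_i-\kappa_{k_i+5}|\le\frac52\,2^{k_i}$ for $i\in c$. By \eqref{kappa} this function is reproduced by $P^c_{k'}$. Lemma \ref{series} gives
\[
w_k\cdot P^{a\cup b}_k\big(S^c_kf\cdot h_k\big)=P_{k'}\big(S^c_kf\cdot w_kh_k\big)
=\sum_{\nu\in\zz^c}\gamma_\nu\,P_{k'}\big(f(\cdot+y_{k,\nu})\cdot w_kh_k\big)\,.
\]
Apart from the factor $\gamma_\nu$, the $\nu$-th term is a translate of $P_{k'}(f\cdot\tilde h_k)$. Here $\tilde h_k$ is formed like $h_k$, but from the functions
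\[
\tilde g_j=(w_kg_j)(\cdot-y_{k,\nu})\,.
\]
These are well defined for fixed $\nu$, since $w_k$ and $y_{k,\nu}$ depend only on $k_i=j_i+s_i$, $i\in c$. Moreover $\|\tilde g_j\|_{p_0}=\|g_j\|_{p_0}$, and $\tilde g_j$ has spectrum in $64\Gamma_j$. Substep 2.1, with $b\cup c$ in place of $b$, gives
\[
[P_{k'}(f\cdot\tilde h_k)]_Y\lesssim[g_j]_X
\]
uniformly in $\nu$. The rapid decay of $\gamma_\nu$ and the $u$-triangle inequality prove \eqref{claim}.

\medskip\noindent{\it Step 3. Necessity.}
Again let $\|f|M(X,Y)\|\le1$. Fix $e\subset[d]$ and a finitely supported $t$. Let $\Theta_R$ be the function obtained from $\Theta$ by the coordinatewise affine map which takes $[0,1)^d$ onto $R$. Put
\[
g_j=\sum_{R\in\cd_j}t_R\,|R|^{r_0-1/p_0}\,\Theta_R\,,\qquad G_k=\sum_{j\le_ek}g_j\,,\qquad F_k=S^{e^c}_kf\,.
\]
Then $[g_j]_X\lesssim\|t\|$ and $G_k\ge I^e_kt$, and $g_j$ has spectrum in $\frac1{16}\Gamma_j$. It suffices to prove that $[f^e_k\cdot G_k]_Y\lesssim[g_j]_X$.

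Since $G_k$ has spectrum in $\frac1{16}\Gamma_k$, the product $f^e_k\cdot G_k=P^e_kF_k\cdot G_k$ is reproduced by $\widetilde P^e_k$. By Lemma \ref{series},
\[
f^e_k\cdot G_k=\sum_{\nu\in\zz^e}\gamma_\nu\,\widetilde P^e_k\big(F_k(\cdot+y_{k,\nu})\cdot G_k\big)\,.
\]
After a translation of each term, it therefore remains to show that
\begin{equation}\label{goal}
\big[\widetilde P^e_k\big(F_k\cdot G_k(\cdot-y_{k,\nu})\big)\big]_Y\lesssim(1+|\nu|)^d\,[g_j]_X\,.
\end{equation}

Fix $\nu$. Let $\tau_i$ be the translation by the $i$-th coordinate of $-y_{k,\nu}$. For each $i\in e$ we use the identity
\[
\mathbf 1_{j_i\le k_i}\,\tau_i=\mathrm{Id}+\mathbf 1_{j_i\le k_i}\,(\tau_i-\mathrm{Id})-\mathbf 1_{j_i>k_i}\,\mathrm{Id}\,.
\]
Multiplying out, we obtain
\[
G_k(\cdot-y_{k,\nu})=\sum_{e=a\cup b\cup c}(-1)^{|c|}\sum_{s\in\N_0^b\times\N^c}h^s_k\,.
\]
The outer sum runs over the partitions of $e$. The function $h^s_k$ is the sum of
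\[
g_j'=\prod_{i\in b}(\tau_i-\mathrm{Id})\,g_j
\]
over all $j$ with
\[
j_i=k_i-s_i\quad(i\in b)\,,\qquad j_i=k_i+s_i\quad(i\in c)\,,\qquad j_i=k_i\quad(i\notin e)\,.
\]
Fix the partition and $s$, and write $|s_b|$ and $|s_c|$ for the sums of the $s_i$ over $b$ and $c$. For $i\in b$ the translation $\tau_i$ has length $2\pi|\nu_i|2^{-j_i-s_i-8}$. So $g'_j$ is determined by $j$, and Lemma \ref{band}(iii) gives
\begin{equation}\label{gain1}
[g'_j]_X\lesssim(1+|\nu|)^d\,2^{-|s_b|}\,[g_j]_X\,.
\end{equation}

Define $k^*$ by $k^*_i=k_i+s_i+1$ for $i\in c$ and $k_i^*=k_i$ otherwise. Let $i\in c$. The symbol of $\widetilde P_{k_i}$ is supported in $|\xi_i|\le3\cdot2^{k_i}\le\frac34\,2^{k_i^*}$. The spectrum of $h^s_k$ lies in $|\xi_i|\le\frac1{32}\,2^{k_i^*}$. Hence
\[
\widetilde P^e_k(F_k\cdot h^s_k)=\widetilde P^c_k\,\widetilde P^{a\cup b}_{k^*}\big(S^{c\cup e^c}_{k^*}f\cdot h^s_k\big)\,.
\]
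We remove $\widetilde P^c_k$ by Lemma \ref{band}(ii) and find
\begin{equation}\label{gain2}
2^{r|k|}\big\|\widetilde P^e_k(F_k\cdot h^s_k)\big\|_p\lesssim2^{-(r-\sigma_p)|s_c|}\,2^{r|k^*|}\big\|\widetilde P^{a\cup b}_{k^*}\big(S^{c\cup e^c}_{k^*}f\cdot h^s_k\big)\big\|_p\,.
\end{equation}
The map $k\mapsto k^*$ is injective, and $\widetilde P^{a\cup b}_{k^*}$ is a sum of at most $3^d$ operators $P^{a\cup b}$ with neighbouring indices. To each of them we apply \eqref{claim} with the partition $(a,b,c\cup e^c)$ and the functions $g_j'$. The shift there differs from $s_i$ by at most $1$ on $b$. It equals $1$ on $c$ and $0$ on $e^c$. Together with \eqref{gain1} and \eqref{gain2} this yields
\[
\big[\widetilde P^e_k(F_k\cdot h^s_k)\big]_Y\lesssim(1+|\nu|)^d\,2^{-|s_b|-(r-\sigma_p)|s_c|}\,[g_j]_X\,.
\]
Because $r>\sigma_p$, the $u$-th powers are summable in $s$. This proves \eqref{goal}, and with it part (i).

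\medskip\noindent{\it Step 4. Proof of {\rm(ii)}.}
Let $X=Y$. Testing $H_\emptyset(f)$ on one rectangle $R\in\cd_k$ shows that
\[
|R|^{-1/p}\|S_kf|L_p(R)\|\le H_\emptyset(f)\,.
\]
By Lemma \ref{band}(i), $\|S_kf\|_\infty\lesssim H_\emptyset(f)$ for all $k$. Thus $f\in L_\infty$, and $S_{\bar n}f\to f$ in the weak$^*$ topology. For $g\in X$ we have $S_{\bar n}g\to g$ in $L_{\max(1,p)}$. Hence $S_{\bar n}f\cdot S_{\bar n}g\to f\cdot g$ in $\cs'(\R)$, and (ii) follows from \eqref{suff} and \eqref{fatou}.

\medskip\noindent{\it Step 5. Proof of {\rm(iii)}.}
For $1\le p,q\le\infty$, $r\in\re$ and $F\in\cs'(\R)$ we have
\[
\|F|S^r_{p,q}B\|\asymp\sup\big\{|F(h)|:\ h\in\cs(\R),\ \|h|S^{-r}_{p',q'}B\|\le1\big\}\,.
\]
Indeed, one inequality follows from $F(h)=\sum_k\int P_kF\cdot\widetilde P_kh$. The other follows by testing on finite sums $h=\sum_kP_kh_k$ with $h_k\in\cs(\R)$. So both multiplier norms in (iii) are equivalent to the best constant in
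\[
|f(g\cdot h)|\le C\,\|g|S^{r_0}_{p_0,q_0}B\|\,\|h|S^{-r}_{p',q'}B\|\,,\qquad g,h\in\cs(\R)\,.
\]
The proof is complete. \qed

\subsection{Proof of the results in Subsection \ref{res2}}

From here on $X=Y$. We put $p_*=\min(1,p)$ and
\[
u_j=\sum_{R\in\cd_j}t_R\,|R|^{-1/p}\chi_R\,,\qquad\text{so that}\qquad
\|t\|=\big\|(\|u_j\|_p)_j\big|\ell_q\big\|\,,\quad I^e_kt=\sum_{j\le_ek}2^{-r|j|}u_j\,.
\]

\noindent{\bf Proof of Theorem \ref{large}.}
For a non-negative sequence $c=(c_\mu)_{\mu\in\zz^d}$ let
\[
W_k(c)=\Big(\sum_\mu c_\mu^p\,\|P_kf|L_p(Q_\mu)\|^p\Big)^{1/p},
\]
and put
\begin{equation}\label{N}
N(f)=\sup_{\|c|\ell_p\|\le1}\big\|\big(2^{r|k|}W_k(c)\big)_k\big|\ell_q\big\|\,.
\end{equation}
For $p<\infty$, Lemma \ref{maurey} shows that $N(f)$ equals the right-hand side in (i) or (ii), respectively. For $p=\infty$ it equals $\|f|X\|$. Testing on sequences supported in $\cd_{\bar0}$ gives $N(f)\le H_{[d]}(f)$. By Theorem \ref{main} it remains to prove that $H_e(f)\lesssim N(f)$ for every $e$. We write the argument for $p<\infty$; for $p=\infty$ the usual modifications apply.

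Our assumptions on $r$ and $q$ imply that, for non-negative $a_n$ indexed by multi-indices,
\begin{equation}\label{holder}
\Big(\sum_n\big(2^{(1/p-r)|n|}a_n\big)^{p_*}\Big)^{1/p_*}\lesssim\|(a_n)_n|\ell_q\|\,.
\end{equation}
Split $x=(x',x'')$, $k=(k',l)$ and $Q_\mu=Q_\mu'\times Q_\mu''$ according to $e$ and $e^c$, and fix $l$. The function $u_{(j',l)}(\cdot,x'')$ is constant on rectangles of volume $2^{-|j'|}$. Thus, for $x\in Q_\mu$,
\[
2^{r|l|}I^e_kt(x)\le U_\mu(x''):=\sum_{j'}2^{(1/p-r)|j'|}\,\|u_{(j',l)}(\cdot,x'')|L_p(Q'_\mu)\|\,.
\]
Put $c_\mu=\|U_\mu|L_p(Q_\mu'')\|$. By the $p_*$-triangle inequality and \eqref{holder},
\begin{equation}\label{cbound}
\|c|\ell_p\|\lesssim\big\|(\|u_{(j',l)}\|_p)_{j'}\big|\ell_q\big\|\,.
\end{equation}
Integrating first over $x'$, we get
\[
2^{r|l|}\|f^e_k\cdot I^e_kt\|_p\le\Big(\sum_\mu c_\mu^p\sup_{x''\in Q_\mu''}\|f^e_k(\cdot,x'')|L_p(Q_\mu')\|^p\Big)^{1/p}.
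\]
Now $f^e_k=\sum_{n\le l}P_{(k',n)}f$. Lemma \ref{band}(i), applied in the variables $x''$, gives
\[
\sup_{x''\in Q_\mu''}\|P_{(k',n)}f(\cdot,x'')|L_p(Q'_\mu)\|^p\lesssim2^{|n|}\sum_{\nu\in\zz^d}\frac{\|P_{(k',n)}f|L_p(Q_{\mu+\nu})\|^p}{(1+|\nu|)^{d+1}}\,.
\]
Define $\tilde c$ by $\tilde c_\mu^{\,p}=\sum_\nu(1+|\nu|)^{-d-1}c_{\mu-\nu}^p$. Then $\|\tilde c|\ell_p\|\lesssim\|c|\ell_p\|$. Using \eqref{holder} once more,
\[
2^{r|l|}\|f^e_k\cdot I^e_kt\|_p\lesssim\Big(\sum_n\big(2^{|n|/p}W_{(k',n)}(\tilde c)\big)^{p_*}\Big)^{1/p_*}
\lesssim\big\|\big(2^{r|n|}W_{(k',n)}(\tilde c)\big)_n\big|\ell_q\big\|\,.
\]
Multiply by $2^{r|k'|}$ and take the $\ell_q$ norm in $k'$. Since $\tilde c$ does not depend on $k'$, the result is $\lesssim N(f)\,\|c|\ell_p\|$. Finally take the $\ell_q$ norm in $l$ and use \eqref{cbound}. \qed

\medskip\noindent{\bf Proof of Theorem \ref{small}.}
{\it Step 1.} For $j\le_ek$ put
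\begin{equation}\label{single}
A_{k,j}(t):=2^{r(|k|-|j|)}\|f^e_k\cdot u_j\|_p=\Big(\sum_{R\in\cd_j}t_R^p\,\omega^e_k(R)^p\Big)^{1/p}.
\end{equation}
We claim that
\begin{equation}\label{linear}
\Lambda_e(f)=\sup_{\|t\|\le1}\Big\|\Big(\big(\sum_{j\le_ek}A_{k,j}(t)^p\big)^{1/p}\Big)_k\Big|\ell_q\Big\|\,.
\end{equation}
Let $q\le p$. Then $(\sum_jA_{k,j}^p)^{q/p}\le\sum_jA_{k,j}^q$. So the supremum does not change if $t$ is restricted to sequences supported in a single $\cd_j$, and Lemma \ref{maurey} applies.

Let $q>p$ and fix the numbers $\sum_{R\in\cd_j}t_R^p$. The vector $(\sum_jA_{k,j}(t)^p)_k$ is a convex combination of the vectors obtained by placing each of these masses on one rectangle $R_j\in\cd_j$. Since $\ell_{q/p}$ is a normed space, \eqref{linear} follows.

\medskip\noindent{\it Step 2. The bound $H_e\le\Lambda_e$.}
For $p\le1$ this is the $p$-triangle inequality combined with \eqref{linear}. For $q\le1<p$, the triangle inequality in $L_p$ gives
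\[
\sum_k\big(2^{r|k|}\|f^e_k\cdot I^e_kt\|_p\big)^q\le\sum_j\sum_{k:\,j\le_ek}A_{k,j}(t)^q\le\Lambda_e(f)^q\,\|t\|^q\,.
\]

\noindent{\it Step 3. The bound $\Lambda_e\lesssim H_e$.}
If $q\le p$, we test $H_e$ on sequences supported in a single $\cd_j$. If $p\ge1$, we use $(\sum_ja_j)^p\ge\sum_ja_j^p$ for $a_j\ge0$. In both cases $\Lambda_e\le H_e$.

There remains the case $p<1$, $q>p$ and $\beta:=1/p-r>0$. Fix rectangles $R_j\in\cd_j$ and finitely many numbers $t_j>0$, and put $h_j=2^{\beta|j|}t_j$. We have to estimate
\[
\sum_{j\le_ek}t_j^p\,\omega^e_k(R_j)^p=2^{r|k|p}\int|f^e_k|^p\,\Sigma_k\,dx\,,\qquad \Sigma_k=\sum_{j\le_ek}h_j^p\,\chi_{R_j}\,.
\]
The rectangles may overlap heavily, and we compensate by adding their pairwise intersections to the test sequence. A non-empty intersection $R_j\cap R_{j'}$ belongs to $\cd_{j\vee j'}$. Define
\[
\tilde t_R=\sum_{(j,j'):\ R_j\cap R_{j'}=R}2^{-\beta|j-j'|/4}\sqrt{t_j\,t_{j'}}\,.
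\]

Fix $k$ and $x$ with $\Sigma_k(x)>0$. Among the indices contributing to $\Sigma_k(x)$, choose $j$ with maximal $h_j$. The series $\sum_{s\in\zz^d}2^{-\beta p|s|/4}$ converges, so some contributing index $j'$ satisfies
\[
h_{j'}^p\gtrsim2^{-\beta p|j-j'|/4}\,\Sigma_k(x)\,.
\]
We have $h_{j'}\le\sqrt{h_jh_{j'}}$ and $|j|+|j'|=2|j\vee j'|-|j-j'|$. Also $j\vee j'\le_ek$. Therefore
\[
\Sigma_k(x)^{1/p}\lesssim2^{-\beta|j-j'|/4}\sqrt{t_j\,t_{j'}}\;2^{\beta|j\vee j'|}\le I^e_k\tilde t(x)\,.
\]

On the other hand, $|j-j'|=|n-j|+|n-j'|$ if $n=j\vee j'$. Since $p<1$, this gives
\[
\sum_{R\in\cd_n}\tilde t_R^{\,p}\le\sum_{j\vee j'=n}2^{-\beta p|j-j'|/4}\,(t_j^p+t_{j'}^p)\lesssim\sum_{j\le n}2^{-\beta p|n-j|/4}\,t_j^p\,.
\]
By Young's inequality $\|\tilde t\|\lesssim\|(t_j)_j|\ell_q\|$. Testing $H_e(f)$ on $\tilde t$ shows that $\Lambda_e(f)\lesssim H_e(f)$. An appeal to Theorem \ref{main} finishes the proof. \qed

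\medskip\noindent{\bf Proof of Corollary \ref{index}.}
Testing on one rectangle gives $\omega^e_k(R)\le H_e(f)$, which is the first embedding. Let $f\in\mathcal N^r_p$. If the quantities \eqref{single} are formed with $r_1$ in place of $r$, then
\[
A_{k,j}(t)\le2^{-(r-r_1)|k-j|}\,\|f|\mathcal N^r_p\|\,\|u_j\|_p\,.
\]
The $p_*$-triangle inequality, Young's inequality and Theorem \ref{main} give the second embedding. \qed

\medskip\noindent{\bf Proof of Corollary \ref{convex}.}
By Theorem \ref{main}(iii) it suffices to consider $r>0$.

\smallskip\noindent{\it Step 1. Sufficiency.}
Let $f=\chi_E$ with $E$ as in the corollary; here constants may depend on the number of intervals. Let $n\ge1$ and let $P_n$ act in the variable $x_i$. Each jump of $f$ on a line in this direction contributes a translate of one fixed Schwartz function, dilated by $2^n$. Hence $\int|P_nf|\,dx_i\lesssim2^{-n}$ on almost every such line. This bound is preserved by convolutions in the other variables. So for $R\in\cd_j$ and $j\le_ek$,
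\[
\frac1{|R|}\int_R|f^e_k|\,dx\lesssim\min_i2^{-(k_i-j_i)}\le2^{-|k-j|/d}\,.
\]
Since $|f^e_k|\lesssim1$, the same bound holds for the mean of $|f^e_k|^p$. Thus $f\in\mathcal N_p^{1/(dp)}$, and Corollary \ref{index} applies.

\smallskip\noindent{\it Step 2. Necessity.}
Let $r\ge1/(dp)$, and let $f$ be the characteristic function of the half-space $x_1+\dots+x_d>0$. For $n\ge1$ we have
\[
P_{\bar n}f(x)=\phi\big(2^n(x_1+\dots+x_d)\big)
\]
with a fixed non-zero $\phi\in\cs(\re)$. The boundary hyperplane passes through the interior of the cube
\[
R_l=[-2^{-l},0)\times[0,2^{-l})^{d-1}\,.
\]
Consequently there is an $n_0$ such that $\omega^{[d]}_{\bar n}(R_l)\gtrsim2^{(rd-1/p)(n-l)}\ge1$ for $n\ge l+n_0$. Take $t_{R_l}=1$ for $1\le l\le L$, where $L\ge n_0$. Then $\|t\|=L^{1/q}$. In \eqref{linear} the entries with $k=\bar n$, $2L<n\le3L$, are $\gtrsim L^{1/p}$. Since $p\ge1$, we obtain $H_{[d]}(f)\ge\Lambda_{[d]}(f)\gtrsim L^{1/p}$ for all large $L$. So $f$ is not a multiplier. \qed

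\subsection{Proof of the results in Subsection \ref{res3}}

\noindent{\bf Proof of Theorem \ref{limits}.}
{\it Step 1. The construction.}
Let $(b_{m\ell})$ be a non-negative $n\times n$ matrix, and let $z_\ell=(\ell,0,\dots,0)$. We choose either $j_\ell=\ell$ for all $\ell$ (Case A) or $j_\ell=0$ for all $\ell$ (Case B). For an integer $K\ge n$ put
\[
F_m(x)=\sum_{\ell=1}^nb_{m\ell}\,2^{rdj_\ell}\,\Theta\big(2^{j_\ell}(x-z_\ell)\big)\,,\qquad
f(x)=\sum_{m=1}^n2^{-rd(K+m)}\,e^{\mathrm i\kappa_{K+m}(x_1+\dots+x_d)}F_m(x)\,.
\]
By \eqref{kappa}, $2^{r|k|}|P_kf|=F_m$ if $k=\overline{K+m}$, and $P_kf=0$ for all other $k$.

Let $e\ne[d]$, and write $k=(k',l)$ as in the proof of Theorem \ref{large}. For fixed $l$, the function $f^e_k$ is non-zero for at most $n$ values of $k'$, and these satisfy $|k'|\le(d-1)(K+n)$. Moreover
\[
\|f^e_k\|_\infty\le C\,2^{-rdK}\,,\qquad 2^{r|l|}\|I^e_kt\|_p\lesssim\big\|(\|u_{(j',l)}\|_p)_{j'}\big|\ell_q\big\|\,,
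\]
with $C$ independent of $K$. Hence $H_e(f)=O(2^{-rK})$ as $K\to\infty$. By choosing $K$ large we make all $H_e(f)$, $e\ne[d]$, as small as we wish.

Now let $t$ take the values $t_\ell$ on the disjoint cubes $z_\ell+[0,2^{-j_\ell})^d$ and vanish otherwise. Since $\Theta\ge0$ everywhere and $\Theta\ge1$ on the unit cube,
\begin{equation}\label{lower}
H_{[d]}(f)\,\|t\|\ge\Big\|\Big(\big(\sum_\ell b_{m\ell}^p\,t_\ell^p\big)^{1/p}\Big)_m\Big|\ell_q\Big\|\,.
\end{equation}
Here $\|t\|$ is the $\ell_q$ norm of $(t_\ell)$ in Case A and its $\ell_p$ norm in Case B.

\medskip\noindent{\it Step 2. Upper estimates.}
Put $\beta=1/p-r>0$ and fix $v>p$ with $1/v>\beta$. Define
\[
\eta(x)=\prod_{i=1}^d(1+|x_i|)^{-2v/p}\,,\qquad d\pi_\ell=2^{dj_\ell}\,\eta\big(2^{j_\ell}(x-z_\ell)\big)\,dx\,.
\]
All measures $\pi_\ell$ have the same finite mass. We have $\Theta+\Theta^p\lesssim\eta$ and $\sum_\ell\eta(2^{j_\ell}(x-z_\ell))\lesssim1$. By H\"older's inequality if $p>1$, and by the $p$-triangle inequality if $p\le1$, it follows that
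\begin{equation}\label{Fm}
F_m^p\,dx\lesssim\sum_\ell b_{m\ell}^p\,2^{-\beta pdj_\ell}\,d\pi_\ell\,.
\end{equation}
For an arbitrary non-negative sequence $t$ let
\[
It=\sum_j2^{-r|j|}u_j\,,\qquad Z_\ell=2^{-\beta dj_\ell}\,\|It|L_v(\pi_\ell)\|\,.
\]
The contribution of the $j$-th term of $It$ to $Z_\ell$ is at most
\begin{equation}\label{level}
2^{\beta(|j|-dj_\ell)}\Big(\sum_{R\in\cd_j}t_R^p\,\pi_\ell(R)^{p/v}\Big)^{1/p}.
\end{equation}

In Case A we have $\pi_\ell(R)\lesssim\prod_i\min(1,2^{\ell-j_i})$ for $R\in\cd_j$. So \eqref{level} is $\lesssim2^{-\varepsilon|j-\bar\ell|}\|u_j\|_p$, where $\varepsilon=\min(\beta,1/v-\beta)>0$. In Case B we have $\sum_\ell\pi_\ell(R)^{p/v}\lesssim|R|^{p/v}$. So the $\ell_p$ norm of \eqref{level} with respect to $\ell$ is $\lesssim2^{-(1/v-\beta)|j|}\|u_j\|_p$. Summing over $j$, we conclude that
\begin{equation}\label{Z}
\|(Z_\ell)|\ell_q\|\lesssim\|t\|\quad\text{in Case A}\,,\qquad\|(Z_\ell)|\ell_p\|\lesssim\|t\|\quad\text{in Case B}\,.
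\end{equation}

By \eqref{Fm} and $v>p$ we have $\|F_m\cdot It\|_p^p\lesssim\sum_\ell b_{m\ell}^pZ_\ell^p$. In Case A this and \eqref{Z} show that
\[
H_{[d]}(f)\lesssim\|(b_{m\ell}^p):\ell_{q/p}\to\ell_{q/p}\|^{1/p}\,.
\]
The reverse inequality is \eqref{lower}. In view of Step 1 and Theorem \ref{main}, this proves (i).

\medskip\noindent{\it Step 3. Proof of {\rm(ii)}.}
Let $|g|\ge1$ a.e.\ on $\Omega$ and put $\gamma=\|g|X\|$. By \eqref{major} there is a sequence $t$ with $\|t\|\lesssim\gamma$ and $It\ge1$ a.e.\ on $\Omega$. Therefore
\begin{equation}\label{meas}
2^{-\beta dj_\ell}\,\pi_\ell(\Omega)^{1/v}\le Z_\ell\,.
\end{equation}
The left-hand side of \eqref{cap} is the $\ell_q$ norm of $(\|F_m|L_p(\Omega)\|)_m$. We have to bound it by a multiple of $\gamma$.

\smallskip\noindent{\it Substep 3.1.} Let $q>p$. Use Case A, with a matrix whose first row consists of ones and whose other rows vanish. By \eqref{lower}, $H_{[d]}(f)\ge n^{1/p-1/q}$. Put $a_\ell=2^{-\beta d\ell}$. From \eqref{Fm}, \eqref{Z} and \eqref{meas} we obtain
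\[
\|F_1|L_p(\Omega)\|^p\lesssim\sum_\ell a_\ell^p\,\min\big(1,(\gamma/a_\ell)^v\big)\lesssim\gamma^p\,,
\]
because $(a_\ell)$ is geometric and $v>p$.

\smallskip\noindent{\it Substep 3.2.} Let $q<p$. Use Case B, with the diagonal matrix $b_{\ell\ell}=\ell^{1/p-1/q}$. Taking $t_\ell=\ell^{-1/p}$ in \eqref{lower} gives $H_{[d]}(f)\gtrsim(\log n)^{1/q-1/p}$. By \eqref{Z} and \eqref{meas},
\[
\sum_\ell\pi_\ell(\Omega)^{p/v}\lesssim\gamma^p\,.
\]
So the $\ell$-th largest of the numbers $\pi_\ell(\Omega)$ is $\lesssim\min(1,(\gamma^p/\ell)^{v/p})$. Since $\ell^{q/p-1}$ is decreasing, \eqref{Fm} and the rearrangement inequality yield
\[
\sum_m\|F_m|L_p(\Omega)\|^q\lesssim\sum_{\ell\ge1}\ell^{q/p-1}\min\big(1,(\gamma^p/\ell)^{vq/p^2}\big)\lesssim\gamma^q\,.
\]
In the last step we split the sum at $\ell=\gamma^p$ and used $v>p$.

\smallskip
In both cases \eqref{cap} holds with a constant independent of $n$ and $K$, while $H_{[d]}(f)\to\infty$ as $n\to\infty$. For each $n$ choose $K$ so large that $H_e(f)\le1$ for all $e\ne[d]$. Theorem \ref{main} completes the proof. \qed

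\end{document}
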